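\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bff}{\mathbf f}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ov}{\overline}

\begin{document}

\title[Decoherent histories and their records]{Decoherent histories and their records for an electron weakly coupled to a phonon gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an electron in $\R^d$, $d\ge3$, with an arbitrary initial wave function, weakly coupled to a phonon field. We prove that its phase space histories decohere and have the probabilities of the linear Boltzmann process, up to a number of collisions that grows like an inverse power of the coupling. We then determine where the history is stored. At zero temperature, once $2d$ collisions have occurred, a single measurement of the phonons, independent of the initial state, reveals the whole trajectory. At any positive temperature the gas keeps no record at all on the kinetic time scale: conditioned on any history, its state converges in norm to the thermal state.
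\end{abstract}

\maketitle

\section{Introduction and result}

An environment that destroys the interference between different motions of a particle is often said to measure the particle. Taken literally, this is a strong claim about the Schr\"odinger equation of the total system. Its solution should split into nearly orthogonal branches labelled by classical trajectories, and the environment alone should tell the branches apart. The claim goes back to Mott's analysis of cloud chamber tracks \cite{Mo}, and it underlies the theory of decoherent histories \cite{Gr,GH,O}.

For an electron weakly coupled to phonons, Erd\H os \cite{E} derived the linear Boltzmann equation. Adami and Erd\H os \cite{AE} proved that the interference fringes of two wave packets are damped by $e^{-T\sigma_P}$, where $\sigma_P$ is the total cross section. Both results concern the electron at a single kinetic time, with the phonons traced out. Longer times were reached for the position distribution in a random potential \cite{ESY} and for heavy lattice particles in a thermal field \cite{DF,DK}. Multi-time correlations and the state of the reservoir have been controlled for systems with finitely many levels \cite{Du,DD,Me}. Mott's argument has been made rigorous in low orders of perturbation theory \cite{FT}, and tracks were derived in \cite{BBFF,BFF} from a postulated sequence of position measurements.

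For pure states, decoherence of histories implies that records exist somewhere in the total system \cite{GH}; see \cite{SSWW} for the approximate case. Halliwell \cite{H} asked which variables of the environment carry the records and how the history can be reconstructed from them. He studied a linear oscillator bath, and found the records imperfect for mixed states; scattering environments were considered in \cite{DH}. Riedel and Zurek \cite{RZ,RZZ} observed that isotropic thermal light decoheres an object without producing redundant records.

Here we answer these questions rigorously for the electron--phonon model. Let $\lambda$ be the coupling constant and $\ve=\lambda^2$. Macroscopic position and time are $X=\ve x$ and $s=\ve t$. The evolution is $U_s=e^{-isH/\ve}$, with $H$ defined in Section \ref{sec:model}, and the initial vector is $\Psi_0=\psi\otimes|0\rangle$. Here $\psi\in L^2(\R^d)$ is any unit vector, possibly depending on $\ve$, and $|0\rangle$ represents the thermal state at inverse temperature $\beta\in(0,\infty]$.

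A \emph{history} $\bff$ consists of times $0<T_1<\dots<T_m\le T$ and phase space functions $f_r(X,P)$ with $|f_r|\le1$. Its branch of the wave function $\Psi=U_T\Psi_0$ is
\[
\Psi[\bff]=U_{T-T_m}\Op(f_m)\,U_{T_m-T_{m-1}}\cdots\Op(f_1)\,U_{T_1}\Psi_0 ,
\]
where $\Op$ is the coherent state quantization. If the $f_r$ run through partitions of unity, the branches add up to $\Psi$.

The classical counterpart is the Boltzmann process $\Gamma(s)=(X(s),P(s))$, started from the Husimi measure $\mu_\psi$ of $\psi$. It moves with $\dot X=P$ and jumps from $P$ to $P-k$ at the rate $\nu(P,d\ka)$ given in \eqref{nu}. The variable $\ka=(k,\sigma)$ describes the excitation left in the gas: an added phonon if $\sigma=+$, and a missing one if $\sigma=-$. We call both phonons. Their velocity is $w(\ka)$. If the collisions up to time $T$ are $(s_j,\ka_j)_{j\le n}$, the final phonon positions are
\[
Y_j=X(s_j)+(T-s_j)\,w(\ka_j).
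\]
We write $\Pp,\E$ for probability and expectation, and $\bff(\Gamma)=\prod_rf_r(\Gamma(T_r))$.

A \emph{detector} is a finite smooth partition of unity $\{\chi_\alpha(Y,\ka)\}_{\alpha\in\mathcal C}$ on the phase space of one phonon. Classically, at time $T$ the $j$-th phonon independently receives the label $\alpha$ with probability $\chi_\alpha(Y_j,\ka_j)$. The \emph{reading} $\bfn$ is the unordered collection of labels. The corresponding quantum measurement is defined in Section \ref{sec:obs}. It associates a field operator $\widehat\varphi$ to each bounded function $\varphi(\bfn)$, and an operator $\Op(u)$ to each function $u(X,P,\bfn)$.

We say that these data have \emph{size} $\Lambda\ge2$ if $T,m,|\mathcal C|\le\Lambda$, $|u|\le1$, and the derivatives of $f_r,\chi_\alpha,u$ up to a fixed order $\ell=\ell(d)$ are bounded by $\Lambda$. The dependence of $u$ on $\bfn$ is unrestricted. The assumptions of Section \ref{sec:ass} are in force throughout.

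\begin{theorem}[Histories]\label{t1}
There are $C,c>0$ such that for all $\ve\le1/2$, all $\psi$ and all data of size $\Lambda$,
\begin{equation}\label{main}
\Big|\big\langle\Psi[\bff'],\Op(u)\Psi[\bff]\big\rangle-\E\Big[\ov{\bff'(\Gamma)}\,\bff(\Gamma)\,u(\Gamma(T),\bfn)\Big]\Big|\le C\Lambda^C\ve^c .
\end{equation}
\end{theorem}

With $u=1$, this says that mutually exclusive histories have nearly orthogonal branches, whose weights are the Boltzmann probabilities. Since $\Lambda$ may be a small power of $1/\ve$, the result extends beyond the kinetic time scale. For a packet of momentum $P$, the damping factor $e^{-T\sigma_P}$ of \cite{AE} appears as the probability of an empty reading.

\begin{theorem}[Records]\label{t2}
There is $\delta>0$ with the following property. For all small $\ve$ and all $T\le\ve^{-\delta}$ there are a detector and a map $\bfn\mapsto\Gamma_\bfn$ from readings to trajectories such that, for every $\psi$ and every history of size $\ve^{-\delta}$,
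\begin{equation}\label{record}
\big\|\Psi[\bff]-\widehat{\varphi_\bff}\,\Psi\big\|^2\le4\mathsf e+C\ve^\delta,\qquad \varphi_\bff(\bfn):=\bff(\Gamma_\bfn).
\end{equation}
Here $\mathsf e=\Pp(n<2d)+\mu_\psi(|X|+|P|>\ve^{-\delta})$. Moreover,
\begin{equation}\label{collapse}
\langle\Psi,\Op(u)\Psi\rangle\ge1-\mathsf e-C\ve^\delta\quad\text{for}\quad u=\exp\big(-\ve^{-2\delta}|(X,P)-\Gamma_\bfn(T)|^2\big).
\end{equation}
\end{theorem}

Thus filtering the electron at many past times has the same effect on the wave function as one final operation on the field. By \eqref{collapse}, the reading also localizes the electron in phase space, even if $\psi$ was spread over macroscopic distances. Some collisions are clearly needed, but we do not claim that $2d$ is optimal. In Section \ref{sec:obs} we give states for which $\Pp(n<2d)$ is exponentially small in $T$, and we derive Mott's straight tracks.

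At zero temperature $\widehat{\varphi_\bff}$ is an observable of the phonon field. At positive temperature it counts excitations relative to a purification of the thermal state, so it need not belong to the algebra $\mathfrak M$ of bounded observables of the gas. The next theorem shows that no element of $\mathfrak M$ can take its place.

\begin{theorem}[No records at positive temperature]\label{t3}
Fix $\beta<\infty$ and $\Lambda$. Uniformly in $\psi$ and in histories of size $\Lambda$,
\[
\lim_{\ve\to0}\ \sup_{\cO\in\mathfrak M,\ \|\cO\|\le1}\Big|\big\langle\Psi[\bff'],\cO\,\Psi[\bff]\big\rangle-\langle0|\cO|0\rangle\ \E\big[\ov{\bff'(\Gamma)}\,\bff(\Gamma)\big]\Big|=0 .
\]
\end{theorem}

The observable $\cO$ may depend on $\ve$ and $\psi$, and may involve the whole gas. So the outcome of any measurement on the gas is asymptotically independent of the history and of the initial state, although the histories decohere. Unlike the first two theorems, this one is proved only for bounded macroscopic times.

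The proofs use no graph expansion. We approximate the total wave function in norm by an emission cascade, in the spirit of Weisskopf and Wigner \cite{WW}. The main estimate says that on this cascade an annihilation operator acts like the self-energy, whatever operator stands to its left. For Theorem \ref{t2} we show that a generic Boltzmann trajectory is stably determined by the unordered set of its phonons. For Theorem \ref{t3} we show that recoil spreads these phonons over so many modes that they disappear in the thermal fluctuations.

Sections \ref{sec:not}--\ref{sec:model} contain the notation, the assumptions and the model, and Section \ref{sec:known} lists the standard facts we use. The cascade is estimated in Section \ref{sec:casc}. The three theorems are proved in Sections \ref{sec:hist}, \ref{sec:rec} and \ref{sec:therm}. Two lemmas on the collision kernel are proved in the appendix.

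\section{Notation and conventions}\label{sec:not}

We write $\int d\ka=\sum_{\sigma=\pm}\int dk$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. Scalar products are antilinear in the first argument. The norm $\|f\|_\ell$ is the supremum of $f$ and of its derivatives up to order $\ell$.

The constants $C,c>0$ depend only on the model and may change from line to line. The notation $a\lesssim b$ means $a\le C(\Lambda|\log\ve|)^Cb$. In Sections \ref{sec:known}--\ref{sec:hist}, $O(b)$ denotes a term of norm $\lesssim b$. The left side of \eqref{main} is at most $2$, so we may assume that $\ve$ is small and that $\Lambda\le\ve^{-c_0}$, with $c_0>0$ as small as we need.

The coherent states and the quantization are
\begin{gather*}
|X,P\rangle(x)=(\ve/\pi)^{d/4}e^{-|\ve x-X|^2/2\ve+iP\cdot x},\\
\Op(f)=\int\frac{dX\,dP}{(2\pi\ve)^d}\,f(X,P)\,|X,P\rangle\langle X,P| .
\end{gather*}
The probability measure $\mu_\psi$ is defined by $\int f\,d\mu_\psi=\langle\psi,\Op(f)\psi\rangle$.

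The one-phonon space is $\mathfrak h=L^2(\R^d\times\{\pm\})$. Its bosonic Fock space $\mathcal F$ has vacuum $|0\rangle$, number operator $\cN$, and annihilation operators $a(\xi)=\int\ov{\xi(\ka)}\,a_\ka\,d\ka$.

\section{Assumptions}\label{sec:ass}

Let $d\ge3$. The electron has kinetic energy $p^2/2$. The form factor $F$ is real, even, smooth, and supported in the interior of a ball $\B=\{|k|\le R\}$. The phonon dispersion $\omega$ is smooth and radial, $\inf\omega>0$, and its derivatives of order two and higher are bounded. On $\B$ we assume
\begin{equation}\label{omega}
0<\operatorname{Hess}\omega<1,\qquad k\cdot\nabla\omega<2\omega .
\end{equation}
Examples are $\omega_0+\mu k^2/2$ with $0<\mu<1$, and $(\omega_0^2+k^2)^{1/2}$ with $\omega_0>1$. These hypotheses are narrower than those of \cite{E,AE}; in particular a constant $\omega$ is excluded.

With $n_\beta=(e^{\beta\omega}-1)^{-1}$, put
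\begin{gather*}
g(k,+)=F\sqrt{1+n_\beta},\qquad g(k,-)=F\sqrt{n_\beta},\qquad \Omega(\ka)=\sigma\omega(k),\qquad w=\nabla_k\Omega,\\
\Delta(P,\ka)=\tfrac12P^2-\tfrac12(P-k)^2-\Omega(\ka)=k\cdot P-\tfrac12k^2-\Omega(\ka).
\end{gather*}
The collision kernel is
\begin{equation}\label{nu}
\nu(P,d\ka)=2\pi g^2\,\delta(\Delta)\,d\ka=\lim_{\eta\downarrow0}\nu_\eta(P,d\ka),\qquad \nu_\eta(P,d\ka)=\frac{2\eta\,g^2}{\Delta^2+\eta^2}\,d\ka ,
\end{equation}
and $\sigma_P$ is its total mass.

\begin{lemma}\label{kernel}
The following bounds hold uniformly in $P,z\in\R^d$, $\tau,a\in\R$, $\sigma=\pm$, $0<\theta,\eta\le1$, unit vectors $e$ and lines $\mathfrak l\subset\R^d$:
\begin{gather}
\Big|\int g^2h\,e^{ik\cdot z+i\tau\Delta}dk\Big|+\Big|\int g^2h\,e^{ik\cdot z-i\tau\Omega}dk\Big|\le C\|h\|_\ell\langle\tau\rangle^{-3/2},\label{disp}\\
\Big|\int h(\ka)\,(\nu_\eta-\nu)(P,d\ka)\Big|\le C\|h\|_\ell\,\eta^{1/2},\label{reg}\\
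\nu\big(P,\{|k\cdot e-a|\le\theta\}\big)\le C\theta,\label{slab}\\
\nu\big(P,\{|P-k-w(\ka)|\le\theta\}\big)+\nu\big(P,\{\operatorname{dist}(w(\ka),\mathfrak l)\le\theta\}\big)\le C\theta,\label{line}\\
\nu\big(P,\{|k^2+k\cdot z|\le\theta\}\big)\le C\theta^{1/16}.\label{sphere}
\end{gather}
They remain true if $g^2$ is replaced by any fixed smooth nonnegative function supported in $\B$.
\end{lemma}

The proof is in the appendix. Since $|k\cdot P|\le C$ on the support of $\nu$, \eqref{slab} gives $\sigma_P\le C\langle P\rangle^{-1}$.

\section{The model}\label{sec:model}

\subsection{Hamiltonian}
We work directly in infinite volume, in the Araki--Woods representation \cite{AW}. On $L^2(\R^d)\otimes\mathcal F$ let
\[
H=H_0+\lambda\int g(\ka)\big(e^{-ik\cdot x}a^*_\ka+e^{ik\cdot x}a_\ka\big)d\ka,\qquad H_0=\frac{p^2}2+\int\Omega(\ka)\,a^*_\ka a_\ka\,d\ka .
\]
This is the model of \cite{E,AE} with zero chemical potential. For $\beta=\infty$ the modes with $\sigma=-$ decouple, and $H$ is the usual polaron Hamiltonian. The operator $H_0$ commutes with $\cN$, while the interaction changes $\cN$ by one and is bounded by $C(\cN+1)^{1/2}$. Hence $H$ is essentially self-adjoint on the vectors in the domain of $H_0$ with finitely many phonons.

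\subsection{Observables}\label{sec:obs}
The algebra $\mathfrak M$ of the gas is the von Neumann algebra generated by the Weyl operators $e^{i(a^*(\xi)+a(\xi))}$ with
\begin{equation}\label{phys}
\xi(k,+)=\sqrt{1+n_\beta(k)}\,\zeta(k),\qquad \xi(k,-)=\sqrt{n_\beta(k)}\,\ov{\zeta(-k)},\qquad \zeta\in L^2(\R^d).
\end{equation}
It is invariant under the free evolution, and $\langle0|\cdot|0\rangle$ restricts to the thermal state on it. For $\beta=\infty$ it consists of all bounded operators on the Fock space of the modes with $\sigma=+$.

Given a detector, let $E_\alpha=\Op(\chi_\alpha)$ on $\mathfrak h$, with $i\nabla_k$ and $k$ in the roles of $x$ and $p$. Then $E_\alpha\ge0$ and $\sum_\alpha E_\alpha=1$. On the $n$-phonon sector define
\[
\widehat\varphi=\sum_{\alpha_1,\dots,\alpha_n}\varphi(\{\alpha_1,\dots,\alpha_n\})\,E_{\alpha_1}\otimes\dots\otimes E_{\alpha_n}.
\]
We let $\Op(u)$ be the quantization of the operator-valued symbol $\widehat{u(X,P,\cdot)}$. This is the integral of $u$ against a positive operator-valued measure, so
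\begin{equation}\label{povm}
\|\Op(u)\|\le\sup|u|,\qquad \Op(u)^*\Op(u)\le\Op(|u|^2).
\end{equation}
Writing $\bfn+\alpha$ for the reading with one more label, we have directly from the definition
\begin{equation}\label{pull}
a(\xi)\,\widehat\varphi=\sum_\alpha\widehat{\varphi(\cdot+\alpha)}\ a(E_\alpha\xi).
\end{equation}

Suppose for the rest of this section that $F$ is radial and not zero. For large $|P|$ the surface $\Delta=0$ is close to the hyperplane $k\perp P$, and the coarea formula gives $c\le|P|\sigma_P\le C$ for $|P|\ge P_*$. If $\mu_\psi$ is concentrated on $P_*+2dR\le|P|\le P^*$, it follows that $\Pp(n<2d)\le Ce^{-cT/P^*}$, at every temperature.

\begin{cor}[Straight tracks]
Let $\beta=\infty$ and $\widehat\psi(p)=L^{-d/2}\phi(p/L)$, where $\phi\in C_c^\infty(\R^d\setminus\{0\})$ is normalized. Let $\ve\to0$ and $L\to\infty$ with $T=L^{3/2}\le\ve^{-\delta}$. Then the set of phonon positions found by the detector of Theorem \ref{t2}, divided by $TL$, converges in law in the Hausdorff metric to the segment $[0,\mathsf p]$, where $\mathsf p$ has density $|\phi|^2$.
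\end{cor}

\begin{proof}
By Theorem \ref{t1}, the quantum and classical laws of the reading are close in total variation. Classically, $X(0)\to0$ and $P(0)/L\to\mathsf p$ in law. The collision rate is comparable to $1/L$. So, with probability tending to one, there are of order $L^{1/2}$ collisions, they change the momentum by $o(L)$, and the gaps between them are $o(T)$. Hence $Y_j/(TL)=(s_j/T)P(0)/L+o(1)$, uniformly in $j$.
\end{proof}

\section{Known results}\label{sec:known}

\subsection{Semiclassical calculus}
Let $\Op^W$ be the Weyl quantization in $(\ve x,p)$. Then $\Op(u)$ is $\Op^W$ of the convolution of $u$ with a centered Gaussian of covariance $\ve/2$. The Calder\'on--Vaillancourt theorem and the composition formula \cite[Ch.~4]{Z} hold also for operator-valued symbols. For scalar $f$ they give
\begin{equation}\label{calc}
\begin{gathered}
\|\Op(u)-\Op^W(u)\|\le C\ve\|u\|_\ell,\\
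\|\Op(u)\Op(f)-\Op(uf)\|+\|\Op(f)\Op(u)-\Op(uf)\|\le C\ve\|u\|_\ell\|f\|_\ell .
\end{gathered}
\end{equation}
With $x(t)=x+tp$, the following identities are exact:
\begin{align}
e^{itp^2/2}\Op^W(u)\,e^{-itp^2/2}&=\Op^W\big(u(X+\ve tP,P)\big),\label{free}\\
e^{ik\cdot x(t)}\Op(u)\,e^{-ik\cdot x(t)}&=\Op\big(u(X+\ve tk,P-k)\big).\label{cov}
\end{align}

Put $t_*=T/\ve$ and $G_{t,z}(\ka)=g(\ka)e^{it\Omega-ik\cdot z}$. For $s=\ve t\in[0,T]$ and $z\in\R^d$ we use the WKB estimate
\begin{equation}\label{wkb}
\big\|e^{it_*\Omega}E_\alpha e^{-it_*\Omega}G_{t,z}-\chi_\alpha\big(\ve z+(T-s)w(\ka),\ka\big)G_{t,z}\big\|_{\mathfrak h}\lesssim\ve .
\end{equation}
Indeed, $z$ is removed by translation covariance. Egorov's theorem \cite[Ch.~11]{Z} then applies to the flow $(Y,k)\mapsto(Y+sw,k)$, with constants polynomial in $T$ because the derivatives of this flow grow linearly. Finally $\Op^W(\chi)g=\chi(0,\cdot)g+O(\ve)$.

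\subsection{Field operators in the interaction picture}
Define
\[
b_t(\ka)=e^{-it\Omega}e^{ik\cdot x(t)}a_\ka,\qquad A_t(y,\sigma)=\int g(\ka)e^{ik\cdot y}b_t(\ka)\,dk,\qquad A_t=\sum_\sigma A_t(0,\sigma).
\]
In the interaction picture the evolution is generated by $\lambda(A_t+A_t^*)$. If $\Xi$ has at most $N$ phonons and each $\Xi_\ka$ has at most $N-1$, then
\begin{equation}\label{nbound}
\int\|b_t(\ka)\Xi\|^2d\ka\le N\|\Xi\|^2,\qquad\Big\|\int b_t^*(\ka)\,\Xi_\ka\,d\ka\Big\|^2\le N\int\|\Xi_\ka\|^2d\ka .
\end{equation}
The canonical commutation relations give
\begin{equation}\label{ccr}
b_t(\ka)b^*_{t'}(\ka')=\delta(\ka-\ka')\,e^{i(t-t')\Delta(p,\ka)}+e^{-i(t-t')k\cdot k'}\,b^*_{t'}(\ka')b_t(\ka).
\end{equation}
Accardi, Kozyrev and Volovich \cite{AKV} used the oscillating factor in the last term to explain why crossing pairings vanish at weak coupling. We turn it into an operator bound.

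\section{The emission cascade: estimate}\label{sec:casc}

Fix $N=\lceil\Lambda\log^2\ve\rceil$, so that $N\lesssim1$, and let $\Pi$ be the projection onto $\cN<N$.

\begin{lemma}\label{exch}
We have $A_t(y,\sigma)A^*_{t'}=D_{t-t'}+\mathcal E$, where $D_\tau=\int g^2e^{ik\cdot y+i\tau\Delta(p,\ka)}dk$. If $\Xi$ has at most $N$ phonons, then
\[
\|\mathcal E\,\Xi\|\le CN\langle t-t'\rangle^{-3/2}\|\Xi\|,\qquad \|\mathcal E\,\Xi\|\le C\sqrt N\,\sup_{y'}\|A_t(y',\sigma)\Xi\| .
\]
\end{lemma}

\begin{proof}
With $\tau=t-t'$, \eqref{ccr} gives $\mathcal E=\int g(\ka')\,b^*_{t'}(\ka')\,A_t(y-\tau k',\sigma)\,d\ka'$. By \eqref{nbound},
\[
\|\mathcal E\,\Xi\|^2\le N\int g(\ka')^2\,\|A_t(y-\tau k',\sigma)\Xi\|^2d\ka' .
\]
This proves the second bound, and also the first for $|\tau|\le1$. By Plancherel's theorem and \eqref{nbound}, $\int\|A_t(y',\sigma)\Xi\|^2dy'\le CN\|\Xi\|^2$. Substituting $y'=y-\tau k'$, we get $\|\mathcal E\Xi\|^2\le CN^2|\tau|^{-d}\|\Xi\|^2$.
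\end{proof}

Let $h_\ka$ be bounded operators whose $k$-derivatives up to order $d+2$ are bounded on $\B$ by a number $|h|$. After multiplying by a cutoff, we can write $h_\ka=\int\tilde h(y,\sigma)e^{ik\cdot y}dy$ for $k\in\operatorname{supp}F$, with $\int\langle y\rangle\|\tilde h(y,\sigma)\|dy\le C|h|$. Then
\begin{equation}\label{left}
A_t[h]:=\int g(\ka)\,h_\ka\,b_t(\ka)\,d\ka=\sum_\sigma\int\tilde h(y,\sigma)\,A_t(y,\sigma)\,dy .
\end{equation}
Thus bounds that are uniform in $y$ extend to $A_t[h]$.

Let $\eta=\ve^{c_1}$, with $c_1>0$ fixed below, and define the self-energy
\[
\Sigma(y,\sigma)=\int\frac{g^2e^{ik\cdot y}}{\Delta(p,\ka)+i\eta}\,dk=-i\int_0^\infty e^{-\eta\tau}D_\tau\,d\tau,\qquad\Sigma=\sum_\sigma\Sigma(0,\sigma).
\]
These are functions of $p$, bounded by $C$ because of \eqref{disp}, and $\operatorname{Im}\Sigma\le0$.

Given a history, put $t_r=T_r/\ve$ and $B_r=e^{it_rH_0}\Op(f_r)e^{-it_rH_0}$. The \emph{cascade} is the solution of
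\begin{equation}\label{cascade}
i\partial_t\Phi_t=(\vartheta\lambda A_t^*\Pi+\ve\Sigma)\Phi_t,\qquad\Phi_0=\Psi_0,\qquad\Phi_{t_r+}=B_r\Phi_{t_r-},
\end{equation}
with $\vartheta=1$. It has at most $N$ phonons. For other values $\vartheta\in[1,2]$ the solution is $\vartheta^\cN$ times the cascade.

\begin{lemma}\label{out}
Let $\vartheta\in[1,2]$ and $S=\sup_{t\le t_*}\|\Phi_t\|$. If $c_1$ is small enough, then
\[
\int_0^{t_*}\sup_{y,\sigma}\big\|\lambda A_t(y,\sigma)\Phi_t-\vartheta\ve\,\Sigma(y,\sigma)\Pi\Phi_t\big\|\,dt\lesssim\eta^{1/2}S .
\]
\end{lemma}

\begin{proof}
Let $V(t,t')$ be the propagator of \eqref{cascade} without the term $A^*_t$. It acts on the electron only. It is a product of at most $2m+1$ contractions of the form $B_r$ or $e^{-i\ve\tau\Sigma}$, and
\begin{equation}\label{duh}
\Phi_t=V(t,0)\Psi_0-i\vartheta\lambda\int_0^tV(t,t')A^*_{t'}\Pi\Phi_{t'}\,dt' .
\end{equation}
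For $t''\le t_*$ we have $b_{t''}(\ka)V=V_k\,b_{t''}(\ka)$, where $V_k=e^{ik\cdot x(t'')}Ve^{-ik\cdot x(t'')}$. This conjugation replaces $\Sigma(p)$ by $\Sigma(p-k)$, and $f_r$ by $f_r(X+\ve(t''-t_r)k,P-k)$. By Leibniz' rule, the $k$-derivatives of $V_k$ up to order $d+2$ are $\lesssim M:=\eta^{-C_0}$, where $C_0$ depends only on $d$. Expanding $V_k$ as in \eqref{left}, and using Lemma \ref{exch} and \eqref{disp}, we obtain
\begin{equation}\label{memory}
\|A_{t''}(y,\sigma)V(t,t')A^*_{t'}\Pi\|\lesssim M\langle t''-t'\rangle^{-3/2}.
\end{equation}
The first term of \eqref{duh} contains no phonons. Therefore
\begin{equation}\label{small}
\|A_{t''}(y,\sigma)\Phi_t\|\lesssim\lambda MS,\qquad t\le t''\le t_* .
\end{equation}

Let $\tau_0=\lambda^{-2/3}$. By \eqref{small}, the times $t$ that follow $0$ or some $t_r$ by less than $\tau_0$ contribute $O(\tau_0\ve MS)$ to the integral. For all other $t$ we start from
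\[
\lambda A_t(y,\sigma)\Phi_t=-i\vartheta\ve\int_0^tA_t(y,\sigma)V(t,t')A^*_{t'}\Pi\Phi_{t'}\,dt'
\]
and make five replacements.
\begin{itemize}
\item We drop the region $t-t'>\tau_0$. By \eqref{memory} the error is $O(\ve M\tau_0^{-1/2}S)$.
\item We replace $V(t,t')=1+O(\ve\tau_0)$ by $1$. The error is $O(\ve^2\tau_0^2S)$.
\item We drop the term $\mathcal E$. By the second bound of Lemma \ref{exch} and \eqref{small}, the error is $O(\ve\tau_0\lambda MS)$.
\item We replace $\Phi_{t'}=\Phi_t+O(\lambda\tau_0S)$ by $\Phi_t$. Since $\|D_\tau\|$ is integrable, the error is $O(\ve\lambda\tau_0S)$.
\item We replace $-i\int_0^{\tau_0}D_\tau d\tau$ by $\Sigma(y,\sigma)$. By \eqref{disp} the error is $O(\ve(\tau_0^{-1/2}+\eta^{1/2})S)$.
\end{itemize}
The total is $O(\ve(M\lambda^{1/3}+\eta^{1/2})S)$. We choose $c_1$ so small that $M\lambda^{1/3}\le\eta^{1/2}$, and integrate over $t\le t_*$.
\end{proof}

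\begin{prop}\label{approx}
Let $\Phi_t$ be the cascade and $\mathcal R_t=\lambda(A_t+A_t^*)\Phi_t-i\partial_t\Phi_t$ for $t\ne t_r$. For any family of operators $h_{t,\ka}$ as in \eqref{left},
\begin{gather}
\|(1+1/\Lambda)^\cN\Phi_t\|\le C,\label{number}\\
\int_0^{t_*}\Big\|\lambda A_t[h_t]\Phi_t-\ve\int g^2h_{t,\ka}\frac{d\ka}{\Delta(p,\ka)+i\eta}\,\Phi_t\Big\|\,dt\lesssim\eta^{1/2}\sup_t|h_t|,\label{key}\\
\|e^{it_*H_0}\Psi[\bff]-\Phi_{t_*}\|\le\int_0^{t_*}\|\mathcal R_t\|\,dt\lesssim\eta^{1/2}.\label{norm}
\end{gather}
\end{prop}

\begin{proof}
Consider first \eqref{cascade} with $\vartheta=1+1/\Lambda$. Between the times $t_r$,
\[
\partial_t\|\Phi_t\|^2=2\vartheta\operatorname{Im}\langle\lambda A_t\Phi_t,\Pi\Phi_t\rangle-2\ve\langle\Phi_t,|\operatorname{Im}\Sigma|\Phi_t\rangle .
\]
By Lemma \ref{out}, this is at most $C\ve(\vartheta^2-1)\|\Phi_t\|^2$ plus a term whose time integral is $O(\eta^{1/2}S^2)$. The $B_r$ are contractions and $\ve(\vartheta^2-1)t_*\le3$. Gronwall's lemma gives $S^2\le C+O(\eta^{1/2})S^2$. For $c_0$ and $\ve$ small the last term can be absorbed, which proves \eqref{number}.

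In particular $\|(1-\Pi)\Phi_t\|\le Ce^{-\frac12\log^2\ve}$, so $\Pi$ may be dropped from now on. Lemma \ref{out} and \eqref{left} give \eqref{key}. Since
\[
\mathcal R_t=(\lambda A_t-\ve\Sigma)\Phi_t+\lambda A_t^*(1-\Pi)\Phi_t,
\]
the second inequality in \eqref{norm} is \eqref{key} with $h=1$. The first is Duhamel's formula for the true unitary evolution, interrupted by the contractions $B_r$.
\end{proof}

\section{Decoherence of histories}\label{sec:hist}

We prove Theorem \ref{t1}. By inserting factors $f_r=1$ we may assume that the two histories have the same times. Put $\phi_r=\ov{f_r'}f_r$.

It is convenient to use the coordinate $Q=X-sP$, which changes only at collisions. In the variables $(Q,P,\bfn)$ the classical process has the bounded generator
\begin{gather*}
\cL_sv=\int\nu(P,d\ka)\,(J_\ka v-v),\\
J_\ka v=\sum_\alpha\chi_\alpha\big(Q+sP+(T-s)w(\ka),\ka\big)\,v(Q+sk,P-k,\bfn+\alpha).
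\end{gather*}
Let $v(s,Q,P,\bfn)$ be the conditional expectation of $u\prod_{T_r>s}\phi_r(\Gamma(T_r))$ given the state at time $s$. Then $|v|\le1$, and $\partial_sv+\cL_sv=0$ between the times $T_r$. Moreover,
\begin{equation}\label{jump}
v(T_r-)=\phi_r(Q+T_rP,P)\,v(T_r),\qquad v(T)=u(Q+TP,P,\bfn).
\end{equation}
The expectation in \eqref{main} equals $\int v(0,\cdot,\emptyset)\,d\mu_\psi$.

Call a function \emph{tame} if it is bounded by $C\Lambda^C$ and satisfies $|f(z)-f(z')|\le C\Lambda^C|z-z'|^c$. The next lemma is proved in the appendix.

\begin{lemma}\label{tame}
The functions $v$ and $\cL_sv$ are tame in $(Q,P)$, uniformly in $s$ and $\bfn$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\Phi,\Phi'$ be the cascades of $\bff,\bff'$. In this proof $E_\alpha$ stands for $e^{it_*\Omega}E_\alpha e^{-it_*\Omega}$, also in the definition of $\Op$. There are four steps.

\medskip
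\emph{Step 1.} We regularize $v$. Let $v^\rho$ be its mollification in $(Q,P)$ at a scale $\rho\le1$, and put $K=\rho^{-\ell}$. Then $\|v^\rho\|_\ell\le CK$. Since $(\partial_s+\cL_s)v^\rho=\cL_s(v^\rho-v)+\cL_sv-(\cL_sv)^\rho$, Lemma \ref{tame} gives
\begin{equation}\label{moll}
\sup|v^\rho-v|+\sup|(\partial_s+\cL_s)v^\rho|\lesssim\rho^c .
\end{equation}
Set $\cA=\Op(v^\rho(s))$ and $I(t)=\langle\Phi'_t,\cA\,\Phi_t\rangle$, where $s=\ve t$. By \eqref{norm}, \eqref{calc} and \eqref{free}, $I(t_*)$ is the quantum expectation in \eqref{main} up to $O(\rho^c+\eta^{1/2})$. By the definition of $\mu_\psi$, $I(0)$ is the classical expectation up to $O(\rho^c)$. By \eqref{jump}, \eqref{calc} and \eqref{free}, each jump of $I$ at a time $t_r$ is $O(\rho^c+K\ve)$. It remains to bound $\partial_tI$.

\medskip
\emph{Step 2.} We show that, on vectors with at most $N$ phonons,
\begin{equation}\label{commute}
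A_t\,\cA=A_t[h]+O(K\ve),\qquad h_\ka=\sum_\alpha\cA^\alpha_k\,\chi_\alpha\big(\ve x(t)+(T-s)w(\ka),\ka\big),
\end{equation}
where $\cA_k^\alpha=\Op\big(v^\rho(s,Q+sk,P-k,\bfn+\alpha)\big)$.

Let $\tilde\cA^\alpha(y)$ be the Fourier coefficients of $k\mapsto\cA^\alpha_k$, as in \eqref{left}. They satisfy $\int\langle y\rangle\|\tilde\cA^\alpha(y)\|dy\lesssim K$. We move $a_\ka$ through $\cA$ by \eqref{pull}, and $e^{ik\cdot x(t)}$ by \eqref{cov}. The result is
\[
A_t\,\cA=\sum_\alpha\int\tilde\cA^\alpha(y)\,a\big(E_\alpha G_{t,x(t)+y}\big)\,dy ,
\]
where the dependence on $x(t)$ is defined by the spectral theorem. By \eqref{wkb}, up to an error $O(\ve\langle y\rangle)$ in $\mathfrak h$, we can replace $E_\alpha$ by multiplication with $\chi_\alpha(\ve x(t)+(T-s)w,\cdot)$. Performing the $y$-integral then gives \eqref{commute}.

\medskip
\emph{Step 3.} We compute $\partial_tI$. By \eqref{cascade}, after dropping $\Pi$,
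\[
\partial_tI=\ve\big\langle\Phi',\big(\Op(\partial_sv^\rho)+i\Sigma^*\cA-i\cA\Sigma\big)\Phi\big\rangle+i\langle\Phi',\lambda A_t\cA\,\Phi\rangle-i\langle\lambda A_t\cA^*\Phi',\Phi\rangle .
\]
We apply \eqref{commute} and \eqref{key} to the last two terms, noting that $|h|\lesssim K$. By \eqref{calc},
\[
h_\ka\,\frac1{\Delta(p,\ka)+i\eta}=\Op\Big(\frac{J_\ka v^\rho}{\Delta+i\eta}\Big)+O(K\ve\eta^{-C}).
\]
We may assume that $c_1$ is so small that $\ve\eta^{-C}\le\eta^{1/2}$. Since
\[
\frac i{\Delta+i\eta}-\frac i{\Delta-i\eta}=\frac{2\eta}{\Delta^2+\eta^2},
\]
these two terms give $\ve\langle\Phi',\Op(\int\nu_\eta\,J_\ka v^\rho)\Phi\rangle$. In the same way, the terms with $\Sigma$ give $-\ve\langle\Phi',\Op(\int\nu_\eta\,v^\rho)\Phi\rangle$. By \eqref{reg} and \eqref{povm} we can replace $\nu_\eta$ by $\nu$. Altogether,
\[
\int_0^{t_*}\Big|\partial_tI-\ve\big\langle\Phi'_t,\Op\big((\partial_s+\cL_s)v^\rho\big)\Phi_t\big\rangle\Big|\,dt\lesssim K\eta^{1/2}.
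\]

\medskip
\emph{Step 4.} By Step 3, \eqref{moll} and \eqref{number}, we have $\int|\partial_tI|\,dt\lesssim\rho^c+K\eta^{1/2}$. Together with Step 1, this bounds the left side of \eqref{main} by $O(\rho^c+\rho^{-\ell}\eta^{1/2})$. We choose $\rho=\eta^{1/(4\ell)}$ and absorb the logarithms by reducing $c$.
\end{proof}

\section{Reconstruction of the trajectory}\label{sec:rec}

A \emph{trajectory} is a piecewise free path on $[0,T]$ with collisions $(s_j,\ka_j)_{j\le n}$, where $k_j\in\B$. Its momenta $P_j=P_{j-1}-k_j$ are required to satisfy $\Delta(P_{j-1},\ka_j)=0$. We write $w_j=w(\ka_j)$. The task is to recover a trajectory from the unordered set $\{(Y_j,\ka_j)\}$, without knowing its initial point.

Let $J=(j_1,\dots,j_d)$ be an ordered tuple of phonons with linearly independent momenta. There is a unique momentum $q_J^-$ from which they can be emitted in this order. It solves the linear system
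\begin{equation}\label{system}
k_{j_i}\cdot(q_J^--k_{j_1}-\dots-k_{j_{i-1}})=\tfrac12k_{j_i}^2+\Omega(\ka_{j_i}),\qquad i=1,\dots,d .
\end{equation}
Let $q_J^+=q_J^--\sum_ik_{j_i}$ be the momentum after these emissions.

We call a trajectory \emph{$\theta$-generic} if the following conditions hold for all $l\le n$, all $j<l$, and all tuples $J$ of distinct indices smaller than $l$:
\begin{itemize}
\item[(G1)] $k_l$ has distance more than $\theta$ from the span of any $d-1$ or fewer earlier momenta;
\item[(G2)] $|k_l^2+k_l\cdot(q_J^--P_{l-1})|>\theta$;
\item[(G3)] $|k_l\cdot(q_J^+-P_{l-1})|\ge\theta\,|q_J^+-P_{l-1}|$;
\item[(G4)] $|\Delta(P_l,\ka_j)|>\theta^2$ and $|\Delta(P_l+k_j,\ka_j)|>\theta^2$;
\item[(G5)] $|P_l-w_l|>\theta$ and, if $l\ge2$, $w_l$ has distance more than $\theta$ from the line through $P_{l-1}$ and $w_{l-1}$.
\end{itemize}
Suppose that these conditions hold before the $l$-th collision, so that in particular $|k_j|>\theta$ for $j<l$. Then each of them excludes for $\ka_l$ a set that is determined by the past and is covered by \eqref{slab}, \eqref{line} or \eqref{sphere}. The total rate of a violation is therefore at most $Cl^d\theta^{1/16}$. Since $n$ is dominated by a Poisson variable of mean $CT$,
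\begin{equation}\label{generic}
\Pp(\Gamma\text{ is not $\theta$-generic})\le C\langle T\rangle^{d+1}\theta^{1/16}.
\end{equation}

\begin{lemma}\label{rigid}
There is $C_1\ge3$ such that the following holds for small $\theta$, $T\le1/\theta$ and $\varrho=\theta^{C_1}$. Let $\Gamma$ be $\theta$-generic with $2d\le n\le1/\theta$. Let $\Gamma'$ be any trajectory with $n$ collisions whose phonons can be matched with those of $\Gamma$, so that the signs agree and the $(Y,k)$ differ by at most $\varrho$. Then matched phonons are emitted in the same order, and
\[
|s_j'-s_j|\le\theta,\qquad|P_j'-P_j|\le\theta,\qquad\sup_s|X'(s)-X(s)|\le\theta .
\]
\end{lemma}

\begin{proof}
Number the phonons of $\Gamma'$ through the matching. We write $a\approx b$ if $|a-b|\le\theta^{-C}\varrho$, with $C$ independent of $C_1$. For large $C_1$, all such differences below are at most $\theta^3$.

By (G1), the matrix of \eqref{system} has determinant at least $\theta^d$ in absolute value. Hence all $q_J^\pm$ and all $P_j$ are bounded by $\theta^{-C}$. Moreover, if the phonons in $J$ are emitted consecutively by $\Gamma'$, then the momenta of $\Gamma'$ before and after this block are $\approx q_J^-$ and $\approx q_J^+$.

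We first locate phonon $n$ in the order of $\Gamma'$. Suppose that at least $d$ phonons follow it, and let $J$ be the next $d$. Then $\Gamma'$ emits phonon $n$ from a momentum $\approx q_J^-+k_n$, while $\Gamma$ emits it from $P_{n-1}$. Subtracting the two conditions $\Delta=0$ gives $k_n\cdot(q_J^-+k_n-P_{n-1})\approx0$, contrary to (G2).

Since $n\ge2d$, it follows that at least $d$ phonons precede it. Let $J$ be the last $d$ of these. The same subtraction gives $k_n\cdot(q_J^+-P_{n-1})\approx0$, so $q_J^+\approx P_{n-1}$ by (G3). After this emission $\Gamma'$ therefore has momentum $\approx P_n$. If a phonon $j$ came next, we would have $\Delta(P_n,\ka_j)\approx0$, contrary to (G4). So phonon $n$ is the last one in $\Gamma'$.

Suppose now that $\Gamma'$ ends with the phonons $l+1,\dots,n$, in this order. Its momentum before them is $\approx P_l$, since the error grows by at most $\varrho$ per collision. If the preceding phonon were some $j<l$, we would have $\Delta(P_l+k_j,\ka_j)\approx0$, again contrary to (G4). By descending induction the two orders agree, and $P_j'\approx P_j$ for all $j$.

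Finally, both trajectories satisfy
\[
Y_{j+1}-Y_j=(T-s_j)(P_j-w_j)-(T-s_{j+1})(P_j-w_{j+1}).
\]
By (G5), the two vectors on the right span a parallelogram of area at least $\theta^2$. Hence $s_j'\approx s_j$ for all $j$. The point $X(s_1)=Y_1-(T-s_1)w_1$, the times and the momenta then determine the path, and $X'(s)\approx X(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\theta=\ve^{16(d+2)\delta}$ and $\varrho=\theta^{C_1}$. Cover the window $\{|Y|\le1/\varrho,\ k\in\B\}$ by smooth cells $\chi_\alpha$ of diameter at most $\varrho$, each involving one sign $\sigma$. Complete the partition of unity by one function that vanishes on the window. This detector has size at most $\ve^{-C\delta}$. For each reading $\bfn$, let $\Gamma_\bfn$ be any trajectory whose phonons lie in the supports of the cells listed in $\bfn$. If there is none, choose $\Gamma_\bfn$ arbitrarily.

By \eqref{generic} and the bound on the collision rate, the following hold outside an event of probability $\mathsf e+C\ve^\delta$:
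\begin{itemize}
\item $\Gamma$ is $\theta$-generic and $2d\le n\le1/\theta$;
\item $|X(0)|+|P(0)|\le\ve^{-\delta}$, so that all phonons lie in the window;
\item no collision occurs within a time $\theta$ of $T_1,\dots,T_m$ or $T$.
\end{itemize}
In that case Lemma \ref{rigid} applies with $\Gamma'=\Gamma_\bfn$. It shows that $|\Gamma_\bfn-\Gamma|\le2\theta$ at the times $T_1,\dots,T_m,T$. Hence
\[
\E|\bff(\Gamma)-\varphi_\bff(\bfn)|^2\le4\mathsf e+C\ve^\delta .
\]
On the other hand, by \eqref{povm} and Theorem \ref{t1},
\begin{align*}
\|\Psi[\bff]-\widehat{\varphi_\bff}\Psi\|^2&\le\|\Psi[\bff]\|^2-2\operatorname{Re}\langle\Psi[\bff],\widehat{\varphi_\bff}\Psi\rangle+\langle\Psi,\widehat{|\varphi_\bff|^2}\,\Psi\rangle\\
&\le\E|\bff(\Gamma)-\varphi_\bff(\bfn)|^2+C\ve^{c-C\delta}.
\end{align*}
For small $\delta$ this proves \eqref{record}. The function $u$ in \eqref{collapse} also has size at most $\ve^{-C\delta}$, and $u(\Gamma(T),\bfn)\ge1-C\ve^\delta$ outside the same event. So \eqref{collapse} follows from Theorem \ref{t1}.
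\end{proof}

\section{The gas at positive temperature}\label{sec:therm}

In this section $\Lambda$ is fixed. For a symmetric $\xi\in\mathfrak h^{\otimes j}$ we write $a(\xi)=\int\ov\xi\,a_{\ka_1}\cdots a_{\ka_j}$. The cascade hardly occupies any given $j$-phonon mode:

\begin{lemma}\label{spread}
For each fixed $j\ge1$, $\sup_{\|\xi\|=1}\|a(\xi)\Phi_{t_*}\|\to0$ as $\ve\to0$, uniformly in $\psi$ and $\bff$.
\end{lemma}

\begin{proof}
Here the constants may depend on $j$. The operator $a(\xi)$ commutes with $A_t$ and $B_r$, and $a(\xi)\Phi_0=0$. Applying Duhamel's formula for the true evolution to $a(\xi)\Phi_t$, we find
\begin{equation}\label{axi}
\|a(\xi)\Phi_{t_*}\|\le\lambda\int_0^{t_*}\big\|[a(\xi),A_t^*]\Phi_t\big\|\,dt+(N+1)^{j/2}\int_0^{t_*}\|\mathcal R_t\|\,dt .
\end{equation}
The last term tends to zero by \eqref{norm}.

Let $\pi_t$ be the spectral measure of $x(t)$ in the vector $\Phi_t$. Define $\cT_t:\mathfrak h\to L^2(\pi_t)$ by $(\cT_t\zeta)(z)=\langle G_{t,z},\zeta\rangle$. The commutator contracts one variable of $\xi$ with $G_{t,x(t)}$, so
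\[
\big\|[a(\xi),A_t^*]\Phi_t\big\|\le jN^{(j-1)/2}\,\|(\cT_t\otimes1)\xi\| .
\]
The kernel of $\cT_t\cT_{t'}^*$ is $\langle G_{t,z},G_{t',z'}\rangle$. By \eqref{disp} and the Hilbert--Schmidt bound, $\|\cT_t\cT_{t'}^*\|\le C\langle t-t'\rangle^{-3/2}$. For $t=t'$ the kernel is at most $C\langle z-z'\rangle^{-2d}$, and Schur's test gives
\[
\|\cT_t\|^2\le C\mathsf q_t,\qquad\mathsf q_t:=\sup_z\|\langle x(t)-z\rangle^{-d}\Phi_t\|^2 .
\]
Interpolating, $\|\cT_t\cT_{t'}^*\|\le C\langle t-t'\rangle^{-9/8}(\mathsf q_t\mathsf q_{t'})^{1/8}$. By duality and Young's inequality,
\begin{equation}\label{tt}
\Big(\int_0^{t_*}\|(\cT_t\otimes1)\xi\|\,dt\Big)^2\le\iint\|\cT_t\cT_{t'}^*\|\,dt\,dt'\le C\int_0^{t_*}\mathsf q_t^{1/4}\,dt .
\end{equation}

To bound $\mathsf q_t$, take any measurable function $z(t)$ and put $K_t=\langle x(t)-z(t)\rangle^{-d}$. The kernel of the free propagator gives $\|K_tK_{t'}\|\le C\langle t-t'\rangle^{-3/2}$. By the usual $TT^*$ argument, $\int\|K_t\Xi\|^2dt\le C\|\Xi\|^2$ for every fixed vector $\Xi$. On an interval of length at most $\tau_0=\lambda^{-2/3}$ that contains no $t_r$, the cascade varies by $\lesssim\lambda\tau_0$. The integral of $\mathsf q_t$ over such an interval is thus $\lesssim1+\lambda^2\tau_0^3=2$. Summing over intervals,
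\[
\int_0^{t_*}\mathsf q_t\,dt\lesssim\ve^{-1}\lambda^{2/3}.
\]
By H\"older's inequality the right side of \eqref{tt} is $\lesssim\ve^{-1}\lambda^{1/6}$. So the first term of \eqref{axi} is $\lesssim\lambda^{1/12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The free evolution preserves $\mathfrak M$ and $|0\rangle$. By \eqref{norm}, we may thus replace the two branches by their cascades at time $t_*$. Let $\Xi,\Xi'$ be the projections of these cascades onto $\cN\le n_0$. By \eqref{number}, this costs at most $C(1+1/\Lambda)^{-n_0}$. Define
\[
\gamma_{j'j}=\big\langle a_{\ka_1'}\cdots a_{\ka_{j'}'}\Xi',\ a_{\ka_1}\cdots a_{\ka_j}\Xi\big\rangle,\qquad0\le j,j'\le n_0 .
\]
These functions vanish unless all momenta lie in $\B$. For $j\ge1$, duality in the unprimed variables gives
\[
\|\gamma_{j'j}\|_{L^2}\le n_0^{j'/2}\,\|\Xi'\|\,\sup_{\|\xi\|=1}\|a(\xi)\Xi\|,
\]
and the symmetric bound holds for $j'\ge1$. By Lemma \ref{spread}, $\|\gamma_{j'j}\|_{L^2}\to0$ unless $j=j'=0$.

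Write $\bar\ka=(-k,-\sigma)$ and consider the Fock space vector
\[
Z=\sum_{j,j'\le n_0}\frac1{j!\,j'!}\int\gamma_{j'j}\ \prod_{l\le j'}\big(e^{\beta\Omega(\ka_l')/2}\,a^*_{\bar\ka_l'}\big)\prod_{l\le j}a^*_{\ka_l}\ |0\rangle .
\]
We claim that
\begin{equation}\label{wick}
\langle\Xi',\cO\,\Xi\rangle=\langle0|\cO|Z\rangle\qquad\text{for all }\cO\in\mathfrak M .
\end{equation}
Let first $\cO=\langle0|\cO|0\rangle\,e^{ia^*(\xi)}e^{ia(\xi)}$ be a Weyl operator with $\xi$ as in \eqref{phys}. The left side of \eqref{wick} is then
\[
\langle0|\cO|0\rangle\sum_{j,j'}\frac{i^{j+j'}}{j!\,j'!}\int\gamma_{j'j}\prod_{l\le j'}\xi(\ka_l')\prod_{l\le j}\ov{\xi(\ka_l)} .
\]
On the right side, each $a^*_\ka$ in $Z$ produces a factor $i\ov{\xi(\ka)}$. The two sides agree because \eqref{phys} implies $\xi(\ka)=e^{\beta\Omega(\ka)/2}\ov{\xi(\bar\ka)}$. The span of the Weyl operators is weakly dense in $\mathfrak M$, so \eqref{wick} follows.

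The term $j=j'=0$ of $Z$ is $\langle\Xi',\Xi\rangle|0\rangle$. The others tend to zero in norm, because $e^{\beta\Omega/2}$ is bounded on $\B$. Therefore
\[
\sup_{\cO\in\mathfrak M,\ \|\cO\|\le1}\big|\langle\Xi',\cO\,\Xi\rangle-\langle0|\cO|0\rangle\langle\Xi',\Xi\rangle\big|\longrightarrow0 .
\]
We now let $n_0\to\infty$ and evaluate $\langle\Psi[\bff'],\Psi[\bff]\rangle$ by Theorem \ref{t1}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
By \eqref{omega}, the Hessians in $k$ of $\Delta$ and $\Omega$ are definite on $\B$, and they do not depend on $P$. So \eqref{disp} is the standard stationary phase bound, which is uniform in the linear part of the phase. Since $2\eta/(\Delta^2+\eta^2)=\int e^{i\tau\Delta-\eta|\tau|}d\tau$, it implies the existence of the limit \eqref{nu} and the bound \eqref{reg}.

For \eqref{slab}, restrict $\Delta$ to the intersection of $\B$ with a hyperplane. Use polar coordinates centered at the maximum point of $\Delta$ on this convex set. Along each ray $\Delta$ decreases, and $|\partial_\rho\Delta|\ge c\rho\ge c'\rho^{d-2}$, because $d\ge3$. Hence the set $\{|\Delta|\le\eta'\}$ has $(d-1)$-dimensional measure at most $C\eta'$. The Lorentzian is a superposition of the functions $\mathbf 1(|\Delta|\le\eta')/\eta'$ with bounded total weight. Integrating over parallel hyperplanes gives \eqref{slab} for $\nu_\eta$, and then for $\nu$.

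We have $P-k-w=\nabla_k\Delta$, so the first set in \eqref{line} has diameter at most $C\theta$ for each $\sigma$. The line $\mathfrak l$ lies in a hyperplane through the origin, with unit normal $e$. Also $w=\sigma k\,\omega'(|k|)/|k|$, with $\omega'(|k|)/|k|\ge c$. Hence the second set lies in $\{|k\cdot e|\le C\theta\}$. Both bounds now follow from \eqref{slab}.

For \eqref{sphere} we may assume that $\theta$ is small and, after increasing it, that $g^2$ is radial. Then $\nu$ is invariant under rotations about an axis containing $P$. Decompose $z$ and $k$ into components parallel and perpendicular to this axis. On an orbit with $|z_\perp||k_\perp|\ge\theta^{1/2}$, the inequality $|k^2+k\cdot z|\le\theta$ holds on a fraction at most $C\theta^{1/4}$. By \eqref{slab}, the set $\{|k|\le\theta^{1/16}\}$ has measure at most $C\theta^{1/16}$. It remains to consider the points where $\rho=|k|\ge\theta^{1/16}$ and $|\rho^2+k\cdot z_\parallel|\le2\theta^{1/2}$.

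At such points $k\cdot z_\parallel=-\rho^2(1+O(\theta^{3/8}))$, so $|z_\parallel|\ge\theta^{1/16}/2$. Write $P=a\,z_\parallel$. The condition $\Delta=0$ becomes
\[
\tfrac12+\sigma\omega(\rho)/\rho^2=-a\,(1+O(\theta^{3/8}))=-a+O(\theta^{1/4}),
\]
where we used that the left side is $O(\theta^{-1/8})$. By \eqref{omega}, the derivative of $\omega(\rho)/\rho^2$ is at most $-c$. So $\rho$, and hence $k\cdot z_\parallel$, is confined to an interval of length $C\theta^{1/4}$. This is a slab of width $C\theta^{3/16}$, and \eqref{slab} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tame}]
We first prove two properties of $\nu$.

\medskip
(i) \emph{If $h(P,z,\ka)$ is tame in $(P,z,k)$, then $\int\nu(P,d\ka)\,h$ is tame in $(P,z)$.} Mollify $h$ at a scale $\theta$, and replace $\nu$ by $\nu_{\eta'}$ with $\eta'=\theta^{2\ell+2}$. By \eqref{reg}, the total error is at most $C\Lambda^C\theta^c$. The resulting function has Lipschitz constant $C\Lambda^C\theta^{-C}$. Taking for $\theta$ a small power of the distance between two points proves (i). In particular, $\sigma_P$ is tame.

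\medskip
(ii) \emph{Let $|h(P,q_1,q_2)|\le1$, with $h$ tame in $(P,q_1)$ uniformly in $q_2$ and measurable in $q_2$. For fixed signs, put $k_1=P-q_1$ and $k_2=q_1-q_2$. Then
\[
I(P)=\iint g(\ka_1)^2g(\ka_2)^2\,\delta(\Delta_1)\,\delta(\Delta_2)\,h\;dq_1\,dq_2
\]
is tame, where $\Delta_1=\Delta(P,\ka_1)$ and $\Delta_2=\Delta(q_1,\ka_2)$.}

If $|P|\ge1/\theta$, then $|I(P)|\le C\sigma_P\le C\theta$. So we may restrict to $|P|\le2/\theta$. We have
\[
\nabla_{q_1}\Delta_1=-(q_1-w(\ka_1)),\qquad\nabla_{q_1}\Delta_2=q_1-w(\ka_2).
\]
Let $\mathcal G$ be the area of the parallelogram spanned by these two vectors. By \eqref{line}, the region $\mathcal G\le2\theta$ contributes at most $C\theta^{1/2}$. We remove it by a smooth function of $\mathcal G^2/\theta^2$ that vanishes for $\mathcal G\le\theta$, and we mollify $h$ in $(P,q_1)$ at scale $\theta$. This changes $I$ by at most $C\Lambda^C\theta^c$.

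Where $\mathcal G\ge\theta$, the map $q_1\mapsto(\Delta_1,\Delta_2)$ is a submersion, so we can integrate over $q_1$ first, at fixed $q_2$. For each component $P_i$ of $P$, let $\mathbf v$ be the vector field in the span of the two gradients with
\[
\mathbf v\cdot\nabla_{q_1}\Delta_1=\partial_{P_i}\Delta_1,\qquad\mathbf v\cdot\nabla_{q_1}\Delta_2=0 .
\]
It is bounded by $C\theta^{-C}$, together with its derivatives of first order. On $\delta(\Delta_1)\delta(\Delta_2)$, the derivative $\partial_{P_i}$ acts as $\mathbf v\cdot\nabla_{q_1}$. We integrate by parts in $q_1$, and bound the remaining integral by \eqref{slab}, with $g^2$ replaced by a function equal to one on $\operatorname{supp}F$. This shows that the modified $I$ has Lipschitz constant $C\theta^{-C}$. As in (i), tameness follows.

\medskip
Now let $W(s,X,P,\bfn)=v(s,X-sP,P,\bfn)$. The law of the collision times and momenta does not depend on $X$. Given these, the average over the labels is Lipschitz in $X$ with constant $C\Lambda^C(1+n)$. Since $\E n\le CT$, the function $W$ is Lipschitz in $X$ with constant $C\Lambda^C$, uniformly in the other variables.

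To treat the dependence on $P$, split $W$ according to whether there are no, one, or at least two collisions after time $s$. The first two parts are tame by (i). In the third, fix the first two collision times $s_1<s_2$. Up to a constant, what remains is an integral of the type (ii). Its integrand is a sum over two labels $\alpha_1,\alpha_2$ of the product of
\begin{itemize}
\item the survival probability $e^{-(s_1-s)\sigma_P-(s_2-s_1)\sigma_{q_1}}$;
\item the factors $\phi_r$ with $s<T_r\le s_2$, and the probabilities of the two labels;
\item the value $W\big(s_2,\,X+(s_1-s)P+(s_2-s_1)q_1,\,q_2,\,\bfn+\alpha_1+\alpha_2\big)$.
\end{itemize}
The variables $P$ and $q_1$ enter the last factor only through the position, in which $W$ is Lipschitz. So the integrand is tame in $(P,q_1)$, uniformly in $q_2$, and (ii) applies. Integration over $s_1,s_2$ costs a factor $T^2$. Hence $W$ and $v$ are tame, and by (i) so is $\cL_sv$.
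\end{proof}

\end{document}
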